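\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm I}
\newcommand{\SL}{\mathrm S}
\newcommand{\VV}{\mathrm V}
\newcommand{\WW}{\mathrm W}
\newcommand{\KK}{\mathrm K}
\newcommand{\Aop}{\mathrm A}
\newcommand{\Cop}{\mathrm C}
\newcommand{\En}{\mathcal E}
\newcommand{\Gev}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bff}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Galerkin methods for time domain boundary integral equations of the second kind: instability and stabilization}
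\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Galerkin semidiscretization in space of the second kind boundary integral equations for the wave equation is not stable, and that the same is true of the Burton--Miller equation. On every smooth closed curve and every smooth surface of revolution, and for elements of any degree, there are quasi-uniform meshes with discrete modes growing like $\exp(ch^{-1/3}t)$. On these meshes the method diverges, on every time interval, for some $C^\infty$ data. The exponent is sharp, and the threshold for convergence is the Gevrey class of order three in time. We also prove that the combined field equation for sound-soft scattering, with any positive coupling parameter, is stable and convergent on every smooth boundary and for every choice of Galerkin spaces.
\end{abstract}

\section{The question and the answers}

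Transient acoustic scattering can be formulated with integral equations of the first or of the second kind. For the first kind, Galerkin discretization in space is well understood. The energy argument of Bamberger and Ha Duong \cite{BaHa}, developed in \cite{LaSa,Sayas}, led Hassell, Qiu, S\'anchez-Vizuet and Sayas \cite{HQSS} to one theorem that covers the direct, indirect and symmetric formulations. Their bounds involve at most three time derivatives of the data, and their constants do not depend on the discrete spaces.

The equations for $\frac12\pm\mathcal K$ and $\frac12\pm\mathcal K^t$ lie outside that theory. So do the combined equations that are used to suppress interior resonances: the Burton--Miller equation for sound-hard obstacles \cite{ESM,ChHa} and the combined field equation for sound-soft obstacles \cite{EGH}. The only stability proof for a second kind Galerkin scheme that we know of is due to Hoonhout and Urz\'ua-Torres \cite{HoUr}. It concerns one space dimension, where the boundary consists of two points. The lack of a guarantee in three dimensions is pointed out in \cite{SOGUG}, and characteristic roots of several schemes are studied numerically in \cite{FMNN}. For the Laplace equation, second kind Galerkin methods can fail on Lipschitz polyhedra \cite{ChSp}. On a smooth boundary, however, the double layer operator is compact, and they converge at each fixed frequency at which the equation is well posed.

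We show that no theorem like that of \cite{HQSS} holds for second kind equations, and we determine what holds in its place.
\begin{itemize}
\item The second kind equations and the Burton--Miller equation are unstable. On every smooth curve and every smooth surface of revolution there are quasi-uniform meshes on which standard elements have modes growing like $\exp(ch^{-1/3}t)$. The method then diverges for some data of any prescribed Gevrey order larger than three (Theorem \ref{th:main}). With splines of high degree, uniform meshes on a circle are enough (Proposition \ref{prop:splines}).
\item Nothing worse can happen. On any smooth boundary the growth rate on quasi-uniform meshes is $O(h^{-1/3})$. For data of Gevrey order less than three, the method is stable and convergent with arbitrary discrete spaces (Theorem \ref{th:gevrey}).
\item Adding any positive multiple of $\partial_t\mathcal V$ removes the instability. The resulting combined field equation satisfies stability and error bounds of finite order, uniformly over all discrete spaces, on every smooth boundary (Theorem \ref{th:cfie}).
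\end{itemize}

The instability is not caused by the interior resonances that combined equations are meant to remove. It takes place on an arc of length $O(h^{1/3})$. The exact equation carries whispering gallery waves along such an arc. A periodic pattern in the mesh couples two of these waves that travel in opposite directions, and the pair gains amplitude. Two shorter patterns reflect the waves back into the first one.

Section \ref{sec:2} introduces the equations. Section \ref{sec:3} contains the operator estimates on which all three results depend. Section \ref{sec:4} constructs a growing mode for a model problem on the real line, and Section \ref{sec:5} transfers it to the boundary element method. The positive results are in Section \ref{sec:6}, and Section \ref{sec:7} lists what is not covered.

\paragraph{Background.} We use standard facts on layer potentials \cite{McLean,Sayas} and on Airy and Bessel functions \cite{DLMF}. Several ideas are borrowed from other contexts. Airy models of layer operators at glancing appear in \cite{Galkowski}, and Gevrey order three is familiar in diffraction \cite{Lebeau}. Approximation of Dirichlet-to-Neumann maps by a square root at complex frequency appears in \cite{Vodev}, and the loss of one third of a derivative in traces goes back to \cite{Tataru}. The versions we need are proved below. The limit passages use two-scale convergence \cite{Allaire} and a duality argument of Schatz type \cite{Schatz}. The system in Lemma \ref{lem:laser} is a variant of the coupled wave equations for distributed feedback lasers \cite{KoSh}. Rellich--Morawetz identities were used in \cite{SKS} to prove coercivity of the combined field operator at real frequencies, for strictly convex obstacles and a large coupling parameter.

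\section{The equations}\label{sec:2}

Let $\Omega_-\subset\R^d$, $d\in\{2,3\}$, be a bounded open set of class $C^\infty$, with boundary $\Gamma$, exterior $\Omega_+$ and outward normal $\nu$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the sesquilinear inner product and the norm of $L^2(\Gamma)$. The Laplace parameter $s$ will always satisfy $\sigma:=\re s\ge1$, and constants $C,c>0$ never depend on it. We put $\C_+:=\{\re z>0\}$.

\paragraph{Operators.} Given $g$ on $\Gamma$, let $u\in H^1(\R^d)$ solve $\Delta u=s^2u$ in $\R^d\setminus\Gamma$ with trace $g$. Define
\[
\Lambda^\pm g:=\mp\partial_\nu^\pm u,\qquad
\En_\pm^2:=\|\nabla u\|_{L^2(\Omega_\pm)}^2+|s|^2\|u\|_{L^2(\Omega_\pm)}^2,\qquad
\En^2=\En(u)^2:=\En_+^2+\En_-^2.
\]
Green's formula and the trace inequality give
\begin{equation}\label{eq:green}
\sigma\En_\pm^2=\re\big(\bar s\,(\Lambda^\pm g,g)\big),\qquad \|g\|^2\le C|s|^{-1}\En^2 .
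\end{equation}
The function $u$ is the single layer potential $\SL(s)\lambda$ of $\lambda=(\Lambda^++\Lambda^-)g$. By the jump relations, the single layer, adjoint double layer and hypersingular operators satisfy
\begin{equation}\label{eq:calderon}
\VV=(\Lambda^++\Lambda^-)^{-1},\qquad \tfrac12\II\pm\KK^t=\Lambda^\mp\VV,\qquad \WW=\Lambda^\mp\VV\Lambda^\pm .
\end{equation}
We recall from \cite{BaHa,Sayas} that $\VV(s)^*=\VV(\bar s)$ and that
\begin{equation}\label{eq:W}
\re(s^{-1}\WW\psi,\psi)\ge0,\qquad \|\WW\|_{H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)}\le C|s|^2 .
\end{equation}

\paragraph{Integral equations.} We study the causal convolution equation whose Laplace transform is $\Aop(s)\widehat\lambda=\widehat f$, where
\begin{equation}\label{eq:A}
\Aop(s):=\tfrac12\II+\varsigma\,\KK^t(s)+\eta\,s^{-1}\WW(s).
\end{equation}
Either $\eta=0$ and $\varsigma=\pm1$, which gives the equations of the second kind, or $\eta>0$ and $\varsigma=-1$, which gives the Burton--Miller equation. In the latter case $\Aop=\Lambda^+\VV(\II+\eta s^{-1}\Lambda^-)$. By \eqref{eq:green}, \eqref{eq:calderon} and elliptic regularity, these equations are well posed, and smooth causal data give smooth solutions.

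\paragraph{Semidiscretization.} Let $X_h$ be a finite dimensional space spanned by real functions of $H^{1/3}(\Gamma)$, and of $H^1(\Gamma)$ if $\eta>0$. Let $P_h$ be the $L^2(\Gamma)$ projection onto $X_h$. The semidiscrete solution $\lambda_h$ is the causal $X_h$-valued distribution defined by
\begin{equation}\label{eq:galerkin}
\Aop_h(s)\widehat\lambda_h=P_h\widehat f,\qquad \Aop_h(s):=P_h\Aop(s)|_{X_h},
\end{equation}
for large $\re s$. Proposition \ref{prop:upper} shows that it exists. Replacing $\KK^t$ by $\KK$ transposes the Galerkin matrix in a real basis, and all our theorems hold for the transposed equations too.

\paragraph{Boundary elements.} If $d=2$, let $\tau$ be arc length. A \emph{standard space} of degree $p\ge0$ consists either of all piecewise polynomials in $\tau$ of degree at most $p$ on a mesh, or of the continuous ones. Continuous elements require $p\ge1$, and they are the only option when $\eta>0$.

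If $\Gamma$ is a surface of revolution, let $\tau$ be arc length on the generating curve. A quasi-uniform mesh of size $h$ on that curve divides $\Gamma$ into rings. We cut each ring along meridians into $2^j$ equal cells of width comparable to $h$. The standard spaces consist of the piecewise polynomials, or of the continuous piecewise polynomials, of degree at most $p$ in $\tau$ and in the angle. Averaging over rotations maps such a space onto its axisymmetric subspace, which is a standard space on the generating curve.

On quasi-uniform meshes we have the usual inverse inequality $\|\psi\|_{H^r(\Gamma)}\le Ch^{-r}\|\psi\|$ for $r=1/3$, and for $r=1/2$ if the elements are continuous.

\paragraph{Gevrey classes.} For $\alpha>1$ and a Hilbert space $Y$, let $\Gev^\alpha(Y)$ be the Banach space of causal $Y$-valued functions whose Laplace transform is analytic in $\re s>1$, continuous up to $\re s=1$, and satisfies
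\[
\|f\|_{\Gev^\alpha(Y)}:=\sup_{\re s\ge1}\exp(|s|^{1/\alpha})\,\|\widehat f(s)\|_Y<\infty .
\]
Its elements are $C^\infty$ functions of time, of Gevrey order $\alpha$. It contains every compactly supported causal function of smaller Gevrey order.

\section{The estimates}\label{sec:3}

Let $L:=-\Delta_\Gamma$. With the principal square root, we define
\[
\mu:=(L+s^2)^{1/2},\qquad \Theta:=(L+s^2)(L+|s|^2)^{-1},\qquad \varrho:=|s|^{1/3}/\sigma .
\]
The operator $\mu$ is the Dirichlet-to-Neumann map of the cylinder $\Gamma\times(0,\infty)$, and $\Theta$ is small only near glancing. For $a\ge0$ and $m:=(a+s^2)^{1/2}$ we have
\begin{equation}\label{eq:scalar}
\re m\ge\sigma,\qquad |m|^2\ge\frac{\sigma}{|s|}(a+|s|^2)\ge\sigma|s|,\qquad \frac{a}{\re m}\le3\,\frac{|s|}{\sigma}\,|m| .
\end{equation}
The first inequality follows from $2(\re m)^2=|a+s^2|+a+\re s^2\ge2\sigma^2$. The other two follow from
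$\sigma(a+|s|^2)=\re(\bar sm^2)\le\sigma(\re m)^2+2|s||m|\re m$.

\begin{lemma}[Square root approximation]\label{lem:sqrt}
Let $D^\pm:=\Lambda^\pm-\mu$. For all $g\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:sqrt}
\|D^\pm g\|\le C\varrho^{3/4}\En_\pm,\qquad \|\Theta D^\pm g\|\le C\sigma^{-1/2}\En_\pm .
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may assume that $\im s\le0$. Let $r\in[0,r_0]$ be the distance to $\Gamma$ in a collar of $\Omega_\pm$, where the Euclidean metric is $dr^2+\mathsf g_r$. Let $L_r$ be the self-adjoint operator on $L^2(\Gamma)$ with quadratic form $\int_\Gamma|d\phi|_{\mathsf g_r}^2\,d\Gamma$. Primes denote derivatives in $r$. Then $L_0=L$ and $L_r'=L_r^{1/2}B_rL_r^{1/2}$ with $\|B_r\|\le C$, and $\Delta$ differs from $\partial_r^2-L_r$ by a first order operator. Multiplying $u$ by a cutoff in $r$, we obtain a function $v=v_\pm$ that vanishes near $r_0$ and satisfies
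\begin{equation}\label{eq:ode}
\begin{gathered}
v''=(L_r+s^2)v+f,\qquad v(0)=g,\qquad v'(0)=-\Lambda^\pm g,\\
\int_0^{r_0}\big(\|f\|^2+\|v'\|^2+\|L_r^{1/2}v\|^2+|s|^2\|v\|^2\big)\,dr\le C\En_\pm^2 .
\end{gathered}
\end{equation}
Define $\mu$ and $\Theta$ for every $r$ by means of $L_r$. Then
\begin{equation}\label{eq:R}
R:=|s|^2(L_r+|s|^2)^{-1},\qquad \Theta=\II+(s^2/|s|^2-1)R,\qquad \|R'\|+\|\Theta'\|\le C .
\end{equation}

The resolvent formula for the square root shows that $\mu$ is differentiable in $r$ on smooth functions. Let $\omega:=e^{i\pi/4}$, so that $\re(\omega m)\ge|m|/\sqrt2$. From $\mu\mu'+\mu'\mu=L_r'$ we get
\[
\mu'=\omega\int_0^\infty e^{-t\omega\mu}L_r^{1/2}B_r\,e^{-t\omega\mu}L_r^{1/2}\,dt .
\]
By \eqref{eq:scalar}, $\|e^{-t\omega\mu}\|\le\exp(-t\sqrt{\sigma|s|/2})$ and
\[
\|(\re\mu)^{-1/2}e^{-t\omega\mu}L_r^{1/2}\|\le C(|s|/\sigma)^{1/2}t^{-1/2}.
\]
Since $|\Theta|\le\min\{1,|\mu|^2/|s|^2\}$, inserting $\Theta$ in the last norm gains a factor $C\min\{1,(t|s|)^{-2}\}$. Integration in $t$ yields
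\begin{equation}\label{eq:muprime}
\begin{aligned}
\|(\re\mu)^{-1/2}\mu'v\|&\le C\varrho^{3/4}\|L_r^{1/2}v\|,\\
\|(\re\mu)^{-1/2}\Theta\mu'v\|&\le C\sigma^{-1/2}\|L_r^{1/2}v\| .
\end{aligned}
\end{equation}

If $w'=\mu w+f_1$ and $w(r_0)=0$, then $(\|w\|^2)'\ge-\frac12\|(\re\mu)^{-1/2}f_1\|^2$, and therefore
\[
\|w(0)\|^2\le\frac12\int_0^{r_0}\|(\re\mu)^{-1/2}f_1\|^2\,dr .
\]
We apply this to $w:=v'+\mu v$, for which $w(0)=-D^\pm g$ and $f_1=f+\mu'v$. We also apply it to $\Theta w$, for which $f_1=\Theta f+\Theta\mu'v+\Theta'w$. The result follows from \eqref{eq:ode}--\eqref{eq:muprime} and from $\|(\re\mu)^{-1/2}\|\le\sigma^{-1/2}\le\varrho^{3/4}$.
\end{proof}

By \eqref{eq:calderon}, $\KK^t=\frac12(D^--D^+)\VV$. With $\En=\En(\SL\lambda)$ we thus have
\begin{equation}\label{eq:Kenergy}
\|\KK^t\lambda\|\le C\varrho^{3/4}\En,\qquad \|\Theta\KK^t\lambda\|\le C\sigma^{-1/2}\En .
\end{equation}

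\begin{proposition}[Bounds for $\sigma\gtrsim|s|^{1/3}$]\label{prop:cubic}
Let $n_s:=(\sigma|s|)^{1/2}$ and $M:=|\mu|/n_s\ge\II$. If $\varrho\le\varrho_0$, then, with constants depending on $\varrho_0$,
\begin{subequations}\label{eq:cubic}
\begin{gather}
\|\VV\|\le C/n_s,\qquad \En(\SL\lambda)\le C\|\lambda\|,\qquad \|(\tfrac12\II\pm\KK^t)^{-1}\|\le C,\label{eq:cubic1}\\
\|\KK^t\lambda\|\le C\varrho^{3/2}\|M^{-1/2}\lambda\|,\qquad
\|(\WW-\tfrac12\mu)g\|\le Cn_s\|M^{1/2}g\| .\label{eq:cubic2}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
Let $\Lambda$ be one of $\Lambda^+$, $\Lambda^-$ and $\frac12(\Lambda^++\Lambda^-)$, and let $D:=\Lambda-\mu$. Since $|s|/\sigma=n_s\varrho^{3/2}$, \eqref{eq:green} and \eqref{eq:sqrt} give
\begin{equation}\label{eq:star}
\|Dg\|^2\le C\varrho^3n_s\,|(\Lambda g,g)| .
\end{equation}
Now $n_s\|g\|\le\|\mu g\|$, so that $\|\Lambda g-\mu g\|^2\le C\|\Lambda g\|\|\mu g\|$. Hence $c\|\mu g\|\le\|\Lambda g\|\le C\|\mu g\|$ for all three choices of $\Lambda$. Together with \eqref{eq:green} and \eqref{eq:calderon}, this proves \eqref{eq:cubic1} and the bound $n_s\|M\VV\|\le C$. Taking the adjoint of this bound at $\bar s$ and interpolating, we obtain $n_s\|M^{1/2}\VV M^{1/2}\|\le C$.

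Next we insert $|(\Lambda g,g)|\le n_s\|M^{1/2}g\|^2+\|Dg\|\|g\|$ in \eqref{eq:star} and find
\[
\|Dg\|\le C\varrho^{3/2}n_s\|M^{1/2}g\| .
\]
The bound for $\KK^t$ follows. The bound for $\WW$ then comes from the identity $\WW-\frac12\mu=(\frac12\II+\KK^t)D^++\KK^t\mu$.
\end{proof}

For general $s$, we compare with $\tilde s:=s+|s|^{1/3}$, to which Proposition \ref{prop:cubic} applies. By \eqref{eq:scalar}, $|a+\tilde s^2|\le(1+3\varrho)|a+s^2|$ for $a\ge0$. Plancherel's theorem in $\R^d$ then gives the first of the bounds
\begin{equation}\label{eq:general}
\En(\SL\lambda)\le C(1+\varrho)\|\lambda\|,\qquad \|\KK^t\|\le C|s|^{7/12},\qquad \|\VV\|\le C|s|^{-1/6}.
\end{equation}
The other two follow from the first one, \eqref{eq:Kenergy} and \eqref{eq:green}.

\begin{proposition}[A region without discrete modes]\label{prop:upper}
Let $N_h\ge1$ be the maximum of $\|(\II+L)^{1/6}\psi\|/\|\psi\|$ over $X_h\setminus\{0\}$. There is $C_\Gamma\ge1$, depending only on $\Gamma$, such that
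\[
\re(\Aop(s)\psi,\psi)\ge\tfrac14\|\psi\|^2\quad\forall\psi\in X_h
\qquad\text{if}\qquad \sigma\ge C_\Gamma\min\{|s|^{1/3},N_h\}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:W}, it suffices to show that $|(\KK^t\psi,\psi)|\le\frac14$ when $\|\psi\|=1$. This follows from \eqref{eq:cubic2} if $\varrho\le c$, so we assume that $\varrho>c$. Let $Q$ be the spectral projection of $L$ on $[0,|s|^2/4]$. On its range, $|\Theta|\ge\frac35$ and $|\mu|\ge\frac12|s|$.

Suppose that $\lambda=Q\lambda$, and let $g=\VV\lambda$. From $2\mu g=\lambda-(D^++D^-)g$ and \eqref{eq:sqrt} we get
\[
\sigma\En^2\le|s|\,\|\lambda\|\,\|Qg\|\le C\|\lambda\|(\|\lambda\|+\sigma^{-1/2}\En),
\]
so that $\En(\SL\lambda)\le C\sigma^{-1/2}\|\lambda\|$. On the other hand,
\[
(1+\varrho)\|\psi-Q\psi\|\le C\varrho\,|s|^{-1/3}N_h=CN_h/\sigma .
\]
By \eqref{eq:general}, $\En(\SL\psi)\le C(\sigma^{-1/2}+N_h/\sigma)$. Finally, \eqref{eq:Kenergy} gives
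\[
|(\KK^t\psi,\psi)|\le\|Q\KK^t\psi\|+\|\KK^t\psi\|\,\|\psi-Q\psi\|\le C(\sigma^{-1/2}+N_h/\sigma)^2,
\]
which is at most $\frac14$ when $\sigma/N_h$ is large.
\end{proof}

\section{The model}\label{sec:4}

The problem studied in this section is posed on the real line. In Section \ref{sec:5} it will appear as a limit of the Galerkin equations.

\paragraph{The symbol at glancing.} Let $\mathcal A_\pm:=\Bi\pm i\,\Ai$. With $t=-2iw$, we define
\[
F(w):=\begin{cases}-\pi\,\Ai'(t)\,\mathcal A_+(t),&\varsigma=1,\\ \pi\,\Ai(t)\,\mathcal A_+'(t),&\varsigma=-1,\end{cases}
\qquad G:=1-\frac1{2F}.
\]

\begin{lemma}\label{lem:airy}
\begin{itemize}
\item[\rm(a)] The zeros of $F$ in $\re w\ge0$ are simple and have the form $i\omega_j$, with $0>\omega_1>\omega_2>\dots$. For infinitely many $n$, the number $2\omega_n-\omega_1$ is none of the $\omega_j$.
\item[\rm(b)] $(\re w)\,G(w)\to0$ as $|\im w|\to\infty$, uniformly in each strip $0<\re w\le C$.
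\item[\rm(c)] The residues $c_j$ of $1/(2F)$ at $i\omega_j$ tend to zero. The numbers $\varsigma\arg c_j$ lie in $(0,\pi/2)$ and are pairwise distinct.
\end{itemize}
\end{lemma}

\begin{proof}
We use the formulas of \cite[\S\S9.2, 9.7, 9.9, 9.11]{DLMF}. Since $\mathcal A_+(t)=2e^{i\pi/6}\Ai(e^{2\pi i/3}t)$, neither $\mathcal A_+$ nor $\mathcal A_+'$ vanishes in $\im t\le0$. Hence the numbers $t_j:=2\omega_j$ are the zeros of $\Ai'$ or of $\Ai$. They are simple and satisfy $\frac23|t_j|^{3/2}=\pi j+\mathrm{const}+o(1)$. By the mean value theorem, the increment of $\frac23|2t_n-t_1|^{3/2}$ from $n$ to $n+1$ tends to $2^{3/2}\pi\notin\pi\Z$. Thus $2t_n-t_1$ cannot be a zero for two consecutive large values of $n$. This proves (a).

In a horizontal strip, $2F\to1$ as $\re t\to+\infty$. As $\re t\to-\infty$, the identity $2i\,\Ai=\mathcal A_+-\mathcal A_-$ gives $2F=(1+o(1))(1-q)$, where $q=\mathcal A_+'/\mathcal A_-'$ if $\varsigma=1$ and $q=\mathcal A_+/\mathcal A_-$ if $\varsigma=-1$. We have $|q|=1$ for real $t$, and $q'/q=-2i(-t)^{1/2}(1+o(1))$. Therefore $|q|\le\exp(-|t|^{1/2}\re w)$ for large $|t|$, and $|G|\le o(1)+2/(|t|^{1/2}\re w)$. This proves (b).

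Let $B:=\frac\pi2(\Ai^2+\Bi^2)'$. The Wronskian $\Ai\,\Bi'-\Ai'\,\Bi=1/\pi$ gives
\[
\frac1{c_j}=4\pi\big(\Ai'(t_j)^2+|t_j|\,\Ai(t_j)^2\big)\big(1-i\varsigma B(t_j)\big).
\]
The first bracket tends to infinity. The function $B$ is positive and strictly increasing, because
\[
\Ai(t)^2+\Bi(t)^2=\pi^{-3/2}\int_0^\infty x^{-1/2}e^{tx-x^3/12}\,dx .
\]
This proves (c).
\end{proof}

\paragraph{The cell problem.} Let $\iota:=0$ if $\eta=0$ and $\iota:=1/2$ if $\eta>0$. Let $\mathcal H$ be the Sobolev space of order $\iota$ of the antiperiodic functions $\Phi(y)=\sum_{m\text{ odd}}\Phi_me^{imy}$. For $0<H<\pi/4$ we define
\[
\mathcal X:=\{\Phi\in\mathcal H:\Phi|_{(-H,H)}\text{ is a polynomial of degree}\le p\}
\]
and
\[
a(\Phi,\Psi):=\sum_{m\text{ odd}}\kappa_m\Phi_m\overline{\Psi_m},\qquad \kappa_m:=1+i\eta\sqrt{m^2-1}.
\]
The form $e^{-i\pi/4}a$ is bounded and coercive in $\mathcal H$. Let $\Pi:\mathcal H\to\mathcal X$ be the associated Galerkin projection. We identify $b\in\C^2$ with the function $b^+e^{iy}+b^-e^{-iy}$, and we let $Eb\in\C^2$ be the pair of Fourier coefficients of index $\pm1$ of $b-\Pi b$. This defines a $2\times2$ matrix $E=E(H)$. For small $H$ it is close to having rank one.

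\begin{lemma}\label{lem:cell}
Along some sequence $H\to0$ there are positive numbers $\eps=\eps(H)\to0$ such that, for one choice of the sign,
\[
\eps^{-1}E\to\varpi\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}.
\]
Here $|\varpi|=1$ and $\arg\varpi\in[0,\pi/2]$, and $\varpi=1$ if $\eta=0$.
\end{lemma}

\begin{proof}
By parity, each $\phi\in\{\cos,\sin\}$ is an eigenvector of $E$. By Galerkin orthogonality its eigenvalue is
\[
e_\phi=2a(\phi-\Pi\phi,\phi)=2a(\phi-\Pi\phi,\phi-\Pi\phi).
\]
Thus $\arg e_\phi\in[0,\pi/2]$, and $e_\phi>0$ if $\eta=0$. By C\'ea's lemma, $|e_\phi|$ is comparable to $\mathrm{dist}_{\mathcal H}(\phi,\mathcal X)^2$, uniformly in $H$.

One of the two functions has a nonzero derivative of order $p+1$ at the origin. Its distance to $\mathcal X$ is at least $cH^{p+3/2}$, already in $L^2(-H,H)$. For upper bounds, we subtract from $\phi$ its Taylor remainder of order $p$, multiplied by a cutoff at scale $H$ and extended antiperiodically. Interpolating between $L^2$ and $H^1$, we see that the distance is $O(H^{p+1})$ for the first function and $O(H^{p+2})$ for the other one. So both eigenvalues tend to zero, and the second is $O(H)$ times the first. We take $\eps$ to be half the modulus of the first eigenvalue and pass to a subsequence.
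\end{proof}

We put $d_j:=\varpi c_j$. Recall that $\varsigma=-1$ if $\eta>0$. By Lemma \ref{lem:airy}, in all cases
\begin{equation}\label{eq:dj}
\re d_j>0,\qquad d_j\to0,\qquad \arg d_j\ne\arg d_l\quad(j\ne l).
\end{equation}

\paragraph{A system of coupled waves.} Let $\mathcal I_0$ be a finite union of disjoint bounded open intervals, and let $\beta$ and $\vartheta$ be real functions that are constant on each of them. On each interval we define $j^*$ by $\omega_j+\omega_{j^*}=\beta$. If there is no such index, the term containing $j^*$ is omitted. For $\zeta\in\C_+$ and $b=(b_j^\pm)_{j\ge1}\in\ell^2(L^2(\R)^2)$, let
\[
(\bff T_0(\zeta)b)_j^\pm:=b_j^\pm+d_j(\zeta\pm\partial_X)^{-1}\Big[1_{\mathcal I_0}\big(b_j^\pm+e^{\pm i\vartheta}b_{j^*}^\mp\big)\Big].
\]
The operator $\bff T_0(\zeta)-\II$ is compact, since $d_j\to0$. It is analytic in $\zeta$, and its norm is $O(1/\re\zeta)$. By the analytic Fredholm theorem, $\bff T_0$ is invertible outside a discrete subset of $\C_+$.

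\begin{lemma}[An amplifier between two mirrors]\label{lem:laser}
There are $\mathcal I_0$, $\beta$, $\vartheta$ and $\zeta_0\in\C_+$ such that $\bff T_0(\zeta_0)$ is not injective.
\end{lemma}

\begin{proof}
Choose $n$ as in Lemma \ref{lem:airy}(a), so large that $\re d_n<\re d_1$. Let $g:=\sqrt{d_1d_n}$, with $\re g>0$. By \eqref{eq:dj},
\begin{equation}\label{eq:gain}
2(\re g)^2=|d_1d_n|+\re(d_1d_n)>\re(d_1\overline{d_n})+\re(d_1d_n)=2\re d_1\re d_n .
\end{equation}
For $v>0$, put
\[
\zeta_0:=g\cosh v-\tfrac12(d_1+d_n),\qquad
\mathsf M:=\begin{pmatrix}-\zeta_0-d_n&-d_n\\ d_1&\zeta_0+d_1\end{pmatrix}.
\]
The eigenvalues of $\mathsf M$ are $\frac12(d_1-d_n)\pm g\sinh v$. At the value of $v$ where $\re g\,\sinh v=\frac12\re(d_1-d_n)$, inequality \eqref{eq:gain} says that $\re\zeta_0>0$. We fix a slightly smaller $v$. Then $\re\zeta_0>0$, and both eigenvalues of $\mathsf M$ have positive real part. Consequently $e^{-\ell\mathsf M}\to0$ as $\ell\to\infty$.

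We take three intervals, with the following values of $(\beta,\vartheta)$:
\[
(2\omega_n,-\vartheta_0)\ \text{ on }(-\ell',0),\qquad
(\omega_1+\omega_n,0)\ \text{ on }(0,\ell),\qquad
(2\omega_n,\vartheta_0)\ \text{ on }(\ell,\ell+\ell').
\]
The indices $1$ and $n$ are coupled to no other index, and we set all other components to zero. We need a nonzero solution of the four equations
\[
(\zeta_0\pm\partial_X)b_j^\pm=-d_j1_{\mathcal I_0}\big(b_j^\pm+e^{\pm i\vartheta}b_{j^*}^\mp\big),\qquad j\in\{1,n\},
\]
with $b_j^-=0$ to the right of $\mathcal I_0$ and $b_j^+=0$ to its left. Such a solution decays exponentially. The system is invariant under $X\mapsto\ell-X$ combined with the exchange of $+$ and $-$. On $(0,\ell)$ it has the symmetric solution
\[
\binom{b_n^+}{b_1^-}=e^{(X-\ell)\mathsf M}\binom10,\qquad
\binom{b_n^-}{b_1^+}=e^{-X\mathsf M}\binom10 .
\]
It is enough to check the condition on the right.

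On $(\ell,\ell+\ell')$ the index $1$ is uncoupled, so $b_1^-$ remains zero there. The functions $b_n^\pm$ solve a $2\times2$ system with constant coefficients. For small $\ell'$, the condition $b_n^-(\ell+\ell')=0$ is equivalent to
\[
b_n^-(\ell)=e^{-i\vartheta_0}r(\ell')\,b_n^+(\ell),
\]
where $r(\ell')=-d_n\ell'+O(\ell'^2)$ is continuous and does not depend on $\ell$ or $\vartheta_0$. As $\ell'\ge0$ and $\vartheta_0$ vary, $e^{-i\vartheta_0}r(\ell')$ covers a neighbourhood of the origin. Since $b_n^+(\ell)=1$ and $b_n^-(\ell)=(e^{-\ell\mathsf M})_{11}$, the condition can be met for large $\ell$.
\end{proof}

\paragraph{Gratings.} A \emph{grating} consists of a number $H\in(0,\pi/4)$, a finite union $\mathcal I$ of disjoint bounded open intervals, and a real function $\theta$ that is affine on each of them. We put
\[
\bff U:=\mathrm{diag}(e^{i\theta},e^{-i\theta}),\qquad \bff E:=1_{\mathcal I}\,\bff UE\bff U^{-1}.
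\]
For $z\in\C_+$ we consider the following operators on $L^2(\R)^2$:
\[
\bff F(z):=\mathrm{diag}\big(F(z+\partial_x),F(z-\partial_x)\big),\qquad
\bff G:=\II-(2\bff F)^{-1},\qquad
\bff T(z):=\II-\bff G(z)\bff E .
\]
By Lemma \ref{lem:airy}, the Fourier multiplier $\bff F(z)$ is bounded and boundedly invertible, and the symbol of $\bff G(z)$ vanishes at infinity. Therefore $\bff G(z)\bff E$ is compact. It depends analytically on $z$.

\begin{proposition}[An unstable grating]\label{prop:model}
There are a grating and a closed disc $\mathbb D\subset\C_+$ such that $\bff T$ is invertible on $\partial\mathbb D$ and fails to be invertible at some interior point.
\end{proposition}

\begin{proof}
Take the data of Lemma \ref{lem:laser} and the sequence of Lemma \ref{lem:cell}. Let $\mathbb D_0\subset\C_+$ be a closed disc centred at $\zeta_0$ in which $\bff T_0$ has no other singular point. Put $\mathcal I:=\eps^{-1}\mathcal I_0$ and $2\theta(x):=\beta x+\vartheta$, adding $\pi$ if the sign in Lemma \ref{lem:cell} is negative. Let $\bff T_\eps(\zeta)$ be $\bff T(\eps\zeta)$, written in the variable $X=\eps x$. We show that $\mathbb D=\eps\mathbb D_0$ works for small $\eps$.

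For every $J$ we can write
\begin{equation}\label{eq:poles}
\eps\,G\big(\eps(\zeta\pm\partial_X)\big)=-\sum_{j\le J}c_j\,e^{\pm i\omega_jX/\eps}(\zeta\pm\partial_X)^{-1}e^{\mp i\omega_jX/\eps}+\mathrm{Rem},
\end{equation}
where $\limsup_{\eps\to0}\sup_{\zeta\in\mathbb D_0}\|\mathrm{Rem}\|\to0$ as $J\to\infty$. Indeed, the symbol of $\mathrm{Rem}$ is $\eps$ times $G(w)+\sum_{j\le J}c_j/(w-i\omega_j)$, on the line $\re w=\eps\re\zeta$. This function is bounded independently of $\eps$ for $|\im w|\le\frac12|\omega_J+\omega_{J+1}|$. Outside that range the finite sum is bounded, and Lemma \ref{lem:airy}(b) applies to $\eps G$.

Suppose that $\bff T_\eps(\zeta_\eps)\bff b_\eps=\bff g_\eps$, where $\bff b_\eps$ is bounded, $\zeta_\eps\to\zeta$ in $\mathbb D_0$, and
\[
g_\eps^\pm=\sum_je^{\pm i\omega_jX/\eps}g_j^\pm+o(1)\quad\text{in }L^2(\R),
\]
with finitely many nonzero $g_j^\pm$. Let $\bff q_\eps:=\eps^{-1}\bff E\bff b_\eps$. Along a subsequence, let $b^\pm[\omega]$ and $q^\pm[\omega]$ be the weak limits of $e^{\mp i\omega X/\eps}b_\eps^\pm$ and $e^{\mp i\omega X/\eps}q_\eps^\pm$, for the countably many values of $\omega$ used below. By Lemma \ref{lem:cell},
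\[
q^\pm[\omega_j]=\varpi1_{\mathcal I_0}\big(b^\pm[\omega_j]+e^{\pm i\vartheta}b^\mp[\beta-\omega_j]\big).
\]
The operators $(\zeta\pm\partial_X)^{-1}1_{\mathcal I_0}$ are compact, so \eqref{eq:poles} gives
\begin{equation}\label{eq:strong}
\lim_{J\to\infty}\limsup_{\eps\to0}\Big\|b_\eps^\pm-g_\eps^\pm+\sum_{j\le J}c_je^{\pm i\omega_jX/\eps}(\zeta\pm\partial_X)^{-1}q^\pm[\omega_j]\Big\|_{L^2(\R)}=0 .
\end{equation}
In particular $b^\pm[\omega]=0$ unless $\omega$ is one of the $\omega_j$. The sequence $b:=(b^\pm[\omega_j])_j$ is square summable by Bessel's inequality, and \eqref{eq:strong} shows that $\bff T_0(\zeta)b=g$.

If $\zeta\in\partial\mathbb D_0$ and $g=0$, then $b=0$, and \eqref{eq:strong} implies that $\bff b_\eps\to0$. Since $\bff T_\eps$ is Fredholm of index zero, it follows that for small $\eps$ its inverse exists on $\partial\mathbb D_0$ and is uniformly bounded there.

Suppose that $\bff T_\eps$ were invertible in all of $\mathbb D_0$ along a sequence $\eps\to0$. By the maximum principle, $\bff T_\eps(\zeta_0)^{-1}$ would be uniformly bounded. The limit passage would then solve $\bff T_0(\zeta_0)b=g$ for a dense set of $g$. This is impossible, because $\bff T_0(\zeta_0)$ is Fredholm of index zero and is not injective.
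\end{proof}

\section{The instability}\label{sec:5}

In this section $\Gamma$ is a curve or a surface of revolution. In the second case we work with axisymmetric functions, which are preserved by all our operators. This is legitimate: by averaging over rotations, a null vector of the Galerkin operator on the axisymmetric subspace is also a null vector on the whole space.

Place $\tau=0$ at a point where the curve, or the generating curve, has positive curvature as seen from $\Omega_-$. If $d=3$ we take this point off the axis. Such points exist near any point of $\Gamma$ at maximal distance from the origin. A dilation of space and time does not change the form of \eqref{eq:A}, so we may assume that this curvature is $1/2$. We multiply all measures by a constant so that the surface measure has density one with respect to $d\tau$ at $\tau=0$.

\paragraph{The meshes.} Fix the grating and the disc of Proposition \ref{prop:model}. For large $k$, put
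\[
x:=k^{1/3}\tau,\qquad y:=k\tau+\theta(x)\quad(x\in\mathcal I),\qquad s_k(z):=-ik+k^{1/3}z .
\]
Whenever a cell $\{|y-\pi l|<\pi/2\}$, $l\in\Z$, fits in one of the intervals of the grating, we call its central part $\{|y-\pi l|<H\}$ a \emph{coarse element}. For $0<\delta\le1$, a \emph{$(k,\delta)$-mesh} consists of the coarse elements and of any partition of the rest of the curve into elements with lengths in $[\delta/(2k),\delta/k]$. For fixed $\delta$ these meshes are quasi-uniform, with $h$ comparable to $1/k$. We let $X_h$ be a standard space of degree $p$ on such a mesh.

\paragraph{The scaling.} In the next two propositions we consider a sequence of $(k,\delta)$-meshes with $k\to\infty$ and $\delta\to0$, and we take $s=s_k(z_k)$ with $z_k\to z$ in $\mathbb D$. Then $\varrho$ is bounded and $n_s$ is comparable to $k^{2/3}$. We use the norm $\|\varphi\|_k:=\|(\II+k^{-2}L)^{\iota/2}\varphi\|$. By Proposition \ref{prop:cubic},
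\begin{equation}\label{eq:split}
\Aop=\Aop_0+\varsigma\KK^t+\mathrm R,\qquad \Aop_0:=\tfrac12(\II+\eta\mu/s),\qquad \|\mathrm R\varphi\|\le Ck^{-1/6}\|\varphi\|_k .
\end{equation}
The spectrum of $\mu/s$ lies in the first quadrant, and so
\begin{equation}\label{eq:coer}
|(\Aop_0\varphi,\varphi)|\ge c\|\varphi\|_k^2,\qquad |(\Aop\varphi,\psi)|\le C\|\varphi\|_k\|\psi\|_k .
\end{equation}

For odd $m$ and $\phi\in C_c^\infty(\R)$, let $\JJ_m\phi:=k^{1/6}e^{imk\tau}\phi(x)$. We have $\|(k^{-2}L-m^2)\JJ_m\phi\|\to0$. By the spectral theorem,
\begin{equation}\label{eq:packets}
\Aop_0^*\JJ_m\phi=\tfrac12\overline{\kappa_m}\,\JJ_m\phi+o(1),\qquad
\Theta^*\JJ_m\phi=\frac{m^2-1}{m^2+1}\,\JJ_m\phi+o(1)
\end{equation}
in $L^2(\Gamma)$. Every bounded sequence $\varphi_k$ in $L^2(\Gamma)$ has a subsequence with \emph{profiles} $\varphi^{(m)}\in L^2(\R)$, defined by
\[
(\varphi_k,\JJ_m\phi)\to\int_\R\varphi^{(m)}\,\overline\phi\,dx\qquad\forall\phi\in C_c^\infty(\R).
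\]
If $\|\varphi_k\|_k$ is bounded, then $\sum_m|m|^{2\iota}\|\varphi^{(m)}\|_{L^2(\R)}^2<\infty$. This is Bessel's inequality applied to $(\II+k^{-2}L)^{\iota/2}\varphi_k$.

\begin{proposition}[The limit equation]\label{prop:limit}
Let $\varphi_k\in X_h$ be bounded in $\|\cdot\|_k$ and satisfy $\Aop_h\varphi_k=P_hf_k$. Assume that $f_k=\JJ_1f^++\JJ_{-1}f^-+o(1)$ in $L^2(\Gamma)$, with $\bff f=(f^+,f^-)\in C_c^\infty(\R)^2$. Along a subsequence, let $\bff a:=(\varphi^{(1)},\varphi^{(-1)})$. Then the profiles of index $\pm1$ of $(\frac12\II+\varsigma\KK^t)\varphi_k$ are $\bff F(z)\bff a$, and there is $\bff b\in L^2(\R)^2$ such that
\[
\bff a=(\II-\bff E)\bff b,\qquad \bff T(z)\bff b=\bff F(z)^{-1}\bff f .
\]
\end{proposition}

\begin{proof}
\emph{The operator $\KK^t$.} Let $u_k:=\SL(s)\varphi_k$. By Proposition \ref{prop:cubic}, $ku_k$ is bounded in $L^2(\R^d)$, while $k^{2/3}u_k|_\Gamma$ and $\partial_\nu^\pm u_k$ are bounded in $L^2(\Gamma)$. Let $r$ be the signed distance to $\Gamma$, positive in $\Omega_+$, and let $\rho:=k^{2/3}r$. Fix $m=\pm1$. As functions of $(x,\rho)$, a subsequence of $k^{1/2}e^{-imk\tau}u_k$ converges weakly on compact sets to some $U\in L^2(\R^2)$.

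If $\varkappa(\tau)$ is the curvature, then $\Delta$ equals $\partial_r^2+(1+\varkappa r)^{-2}\partial_\tau^2$ up to first order terms. Since $\varkappa(0)=1/2$, for $\phi\in C_c^\infty(\R^2)$ we have
\[
(\Delta-s^2)\big(e^{-imk\tau}\phi(x,\rho)\big)=k^{4/3}e^{-imk\tau}\big(\partial_\rho^2\phi+\rho\phi+2i(z-m\partial_x)\phi+o(1)\big)
\]
uniformly. We use these test functions in Green's formula on $\Omega_\pm$ and pass to the limit. On each half plane $\pm\rho>0$ we find
\[
\partial_\rho^2U+\rho U+2i(z+m\partial_x)U=0,
\]
with Cauchy data given by the profiles of index $m$ of $k^{2/3}u_k|_\Gamma$ and of $\partial_\nu^\pm u_k$.

Take the Fourier transform in $x$, and let $t:=-2i(z+im\xi)$, so that $\im t<0$. For almost every $\xi$, the function $\widehat U(\xi,\cdot)$ is square integrable and solves $\widehat U''=(t-\rho)\widehat U$ for $\rho\ne0$. It is continuous at the origin, where $\widehat U'(0-)-\widehat U'(0+)=\widehat{\varphi^{(m)}}(\xi)$. The square integrable solutions are the multiples of $\Ai(t-\rho)$ for $\rho<0$ and of $\mathcal A_+(t-\rho)$ for $\rho>0$. By the Wronskian,
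\[
\widehat U=\pi\,\widehat{\varphi^{(m)}}\begin{cases}\Ai(t-\rho)\,\mathcal A_+(t),&\rho<0,\\ \Ai(t)\,\mathcal A_+(t-\rho),&\rho>0.\end{cases}
\]
Since $(\frac12\II\pm\KK^t)\varphi_k=\pm\partial_\nu^\mp u_k$, this proves the first assertion. The profiles of $\KK^t\varphi_k$ with $|m|\ge3$ vanish by \eqref{eq:packets}, because $\|\Theta\KK^t\|\to0$ by \eqref{eq:Kenergy} and \eqref{eq:cubic1}.

\emph{The trial space.} Define $\Phi\in L^2(\mathcal I;\mathcal H)$ by $\Phi_m:=e^{-im\theta}\varphi^{(m)}$. For $\phi\in C_c^\infty(\mathcal I)$ and antiperiodic $\Psi$, let
\[
\psi_k:=k^{1/6}\phi(x)\Psi(y)=\sum_m\Psi_m\,\JJ_m(e^{im\theta}\phi).
\]
Then $\|\psi_k\|\le C_\phi\|\Psi\|_{L^2}$ and $\|\psi_k\|_k\le C_\phi\|\Psi\|_{H^1}$. Put $\bff b:=2\bff f-(2\bff F-\II)\bff a$. We claim that
\begin{subequations}
\begin{align}
(\varphi_k,\psi_k)&\to\int_{\mathcal I}\overline\phi\,\sum_m\Phi_m\overline{\Psi_m}\,dx&&\text{if }\Psi\in L^2,\label{eq:lim1}\\
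2(\Aop\varphi_k-f_k,\psi_k)&\to\int_{\mathcal I}\overline\phi\;a(\Phi-\bff U^{-1}\bff b,\Psi)\,dx&&\text{if }\Psi\in H^1.\label{eq:lim2}
\end{align}
\end{subequations}
For trigonometric polynomials this follows from \eqref{eq:split}, \eqref{eq:packets} and the first part of the proof. The general case follows by density.

Let $\Psi$ be supported in $[-H,H]+\pi\Z$ and orthogonal on $(-H,H)$ to the polynomials of degree at most $p$. On each coarse element, $\varphi_k$ is such a polynomial in $y$, while $\phi$ and the surface density are constant up to $o(1)$. Hence the limit in \eqref{eq:lim1} is zero. This shows that $\Phi(x)\in\mathcal X$ for almost every $x\in\mathcal I$.

\emph{The test space.} Let $\Psi\in\mathcal X$ be smooth. The Lagrange interpolant of $\psi_k$ in $X_h$ differs from $\psi_k$ by $O(\delta+k^{-2/3})$ in $\|\cdot\|_k$. Indeed, the fine elements have length $O(\delta)$ in the variable $y$. On a coarse element, $\phi\Psi$ is a polynomial up to $O(k^{-2/3})$ in the $C^1$ norm with respect to $y$. By the Galerkin equations and \eqref{eq:coer}, the limit in \eqref{eq:lim2} is therefore zero.

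Smooth functions are dense in $\mathcal X$. To see this, subtract a smooth extension of the polynomial part, and recall that $C_c^\infty$ of an open interval is dense among the $H^\iota$ functions supported in its closure. We conclude that $\Phi=\Pi\bff U^{-1}\bff b$, and so $\bff a=(\II-\bff E)\bff b$ on $\mathcal I$. Testing in the same way with $\JJ_{\pm1}\phi$, for $\phi\in C_c^\infty(\R\setminus\overline{\mathcal I})$, gives $\bff a=\bff b$ outside $\mathcal I$. Finally,
\[
2\bff f=\bff b+(2\bff F-\II)(\II-\bff E)\bff b=2\bff F\,\bff T\bff b .\qedhere
\]
\end{proof}

\begin{proposition}[No loss of mass]\label{prop:compact}
If $\bff f=0$ and $\bff a=0$ in Proposition \ref{prop:limit}, then $\|\varphi_k\|_k\to0$.
\end{proposition}

\begin{proof}
Test the Galerkin equations with $\varphi_k$. By \eqref{eq:split}, \eqref{eq:coer} and \eqref{eq:cubic2},
\[
\|\varphi_k\|_k\le C\|M^{-1/2}\varphi_k\|+o(1).
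\]
Let $r_k:=(\frac12\II+\varsigma\KK^t)\varphi_k$. This sequence is bounded, and its profiles of index $\pm1$ vanish. Let $w_k$ solve $(\frac12\II+\varsigma\KK^t)^*w_k=M^{-1}\varphi_k$. By \eqref{eq:cubic1}, $w_k$ is bounded. By \eqref{eq:cubic2}, so is
\[
M^{1/2}w_k=2M^{-1/2}\varphi_k-2\varsigma M^{1/2}(\KK^t)^*w_k .
\]
Fix $N\ge1$, and let $v_k$ be the spectral projection of $w_k$ on $\{M\le N\}$. Then
\[
\|M^{-1/2}\varphi_k\|^2=(r_k,w_k)=(r_k,v_k)+O(N^{-1/2}).
\]
It remains to prove that $(r_k,v_k)\to0$ for each fixed $N$.

We have $\|(L-k^2)v_k\|\le Ck^{4/3}$, and hence $\|v_k\|_{H^j(\Gamma)}\le Ck^j$ for $j\le2$. Take $\chi\in C_c^\infty(\R)$ equal to one near $\overline{\mathcal I}$, and put $v_k^\flat:=\chi(x)v_k$ and $v_k^\sharp:=v_k-v_k^\flat$. Both parts satisfy the same bounds as $v_k$, because $\|[L,\chi]v_k\|\le Ck^{4/3}$.

Consider $v_k^\flat$ as a function of $\tau\in\R$. It satisfies $\|(\partial_\tau^2+k^2)v_k^\flat\|_{L^2(\R)}\le Ck^{4/3}$. We split it into positive and negative frequencies, use $|\xi^2-k^2|\ge k\big||\xi|-k\big|$, and multiply by a larger cutoff. This gives $v_k^\flat=\JJ_1\phi_k^++\JJ_{-1}\phi_k^-$, where the $\phi_k^\pm$ are bounded in $H^1(\R)$ and supported in a fixed compact set. By Rellich's theorem, $(r_k,v_k^\flat)\to0$.

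The function $v_k^\sharp$ vanishes on the coarse elements. Let $\psi_k\in X_h$ be its piecewise linear interpolant, or its elementwise mean if $p=0$. Then $\|v_k^\sharp-\psi_k\|_k\le C\delta$. On a polar cap this follows from the Bramble--Hilbert lemma in two dimensions, since the rotational average of an affine function is constant. Moreover $\|\mu v_k^\sharp\|\le Ck^{2/3}$. By \eqref{eq:split}, the Galerkin equations and \eqref{eq:coer},
\[
(r_k,v_k^\sharp)=(\Aop\varphi_k,v_k^\sharp)+o(1)=(\Aop\varphi_k,v_k^\sharp-\psi_k)+o(1)\to0 .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}[Instability]\label{th:main}
Let $\Gamma$ be any smooth boundary in $\R^2$, or any smooth boundary of revolution in $\R^3$. Let $\Aop$ be any of the operators \eqref{eq:A}, and fix a type and a degree of standard elements. There are $c>0$ and a quasi-uniform sequence of meshes, with $h\to0$, that have the following properties.
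\begin{itemize}
\item[\rm(a)] The Galerkin operator $\Aop_h$ is singular at a point $s_h$ with
\[
\re s_h\ge c\,h^{-1/3},\qquad |s_h|\le C/h .
\]
\item[\rm(b)] For every $\alpha>3$ there is a real function $f\in\bigcap_{m\ge0}\Gev^\alpha(H^m(\Gamma))$, independent of $h$, for which the solutions of \eqref{eq:galerkin} satisfy
\[
\limsup_{h\to0}\ \exp\big(-\tfrac12cTh^{-1/3}\big)\max_{0\le t\le T}\|\lambda_h(t)\|=\infty\qquad\forall T>0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) We claim that there are $k_0$ and $\delta_0$ such that, on every $(k,\delta)$-mesh with $k\ge k_0$ and $\delta\le\delta_0$, the operator $\Aop_h(s_k(z))$ is singular for some $z\in\mathbb D$. The choice $\delta=\delta_0$ then proves (a).

If the claim fails, there is a sequence of meshes with $k\to\infty$ and $\delta\to0$ for which $\Aop_h(s_k(z))^{-1}P_h$ is analytic in $\mathbb D$. We consider these operators from $L^2(\Gamma)$ to $(X_h,\|\cdot\|_k)$. They are uniformly bounded on $\partial\mathbb D$. Otherwise we would find $z_k\to z\in\partial\mathbb D$ and $\varphi_k$ with $\|\varphi_k\|_k=1$ and $\Aop_h\varphi_k\to0$. Since $\bff T(z)$ is invertible, Proposition \ref{prop:limit} would give $\bff a=0$, and this contradicts Proposition \ref{prop:compact}.

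By the maximum principle, the operators are uniformly bounded in $\mathbb D$. Proposition \ref{prop:limit} now shows that, for every $z\in\mathbb D$, the range of $\bff T(z)$ contains the dense set $\bff F(z)^{-1}C_c^\infty(\R)^2$. Being Fredholm of index zero, $\bff T(z)$ is invertible throughout $\mathbb D$. This contradicts Proposition \ref{prop:model}.

(b) Let $\Aop_h(s_h)\varphi_h=0$ with $\|\varphi_h\|=1$, and fix $\gamma\in(1/\alpha,1/3)$. We define
\[
\widehat\psi_h(s):=\frac{\exp(-s^\gamma)}{s-s_h}\,\varphi_h,\qquad \widehat g_h(s):=\Aop_h(s)\widehat\psi_h(s).
\]
The singularity of $\widehat g_h$ at $s_h$ is removable. By \eqref{eq:W}, \eqref{eq:general} and the inverse inequality, $\|\Aop_h(s)\|\le C|s|/h$. Using the maximum principle in $|s-s_h|\le1$, we obtain $\|g_h\|_{\Gev^\alpha(L^2(\Gamma))}\le C/h$.

Let $Q$ be the spectral projection of $L$ on $[0,C_0h^{-2}]$. If $C_0$ is large, the inverse inequality gives $(Q\psi,\psi)\ge\frac12\|\psi\|^2$ on $X_h$. Therefore $f_h:=Q(P_hQ|_{X_h})^{-1}g_h$ satisfies
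\[
P_hf_h=g_h,\qquad \|f_h\|_{\Gev^\alpha(H^m(\Gamma))}\le C_mh^{-m-1}.
\]
The semidiscrete solution with data $f_h$ is $\psi_h$. We move the line of integration in the inversion formula to $\re s=1$ and find
\[
\psi_h(T)=\big(\exp(s_hT-s_h^\gamma)+O(e^T)\big)\varphi_h .
\]
Since $\gamma<1/3$, we have $\|\psi_h(T)\|\ge\exp(\frac34cTh^{-1/3})$ for fixed $T>0$ and small $h$.

It follows that the continuous linear maps $f\mapsto\exp(-\frac23cTh^{-1/3})\lambda_h(T)$ are not equicontinuous on the Fr\'echet space $\bigcap_m\Gev^\alpha(H^m(\Gamma))$, nor on its real subspace. By the Banach--Steinhaus theorem, they are unbounded at each point of a residual set. We take $f$ in the intersection of these sets over all rational $T>0$. For arbitrary $T$, we use a rational time in $(\frac34T,T)$.
\end{proof}

\paragraph{Uniform meshes.} Unequal elements were used to make the matrix $E$ small and almost of rank one. Splines of high degree produce the same instability without any help from the mesh.

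\begin{proposition}\label{prop:splines}
Let $\Gamma$ be a circle, and let $X_h$ be the space of $C^{p-1}$ splines of degree $p$ on a uniform mesh with $4k$ elements, $k\in\mathbb N$. If $p$ is large enough, then conclusions {\rm(a)} and {\rm(b)} of Theorem \ref{th:main} hold as $k\to\infty$.
\end{proposition}

\begin{proof}
Let the radius be $2$. For $n\in\frac12\Z$, the function $e^{in\tau}$ is an eigenfunction of $\Aop(s)$, with an eigenvalue that we call $\Aop_n(s)$. Fix $\xi\in\R$ and take $n=k+\xi k^{1/3}+O(1)$. By rotational symmetry, the spline
\[
\sum_{l\in\Z}(n+2kl)^{-p-1}e^{i(n+2kl)\tau}
\]
is an eigenvector of $\Aop_h$. It is a null vector at $s_k(z)$ exactly when
\[
\Sigma_k(z):=\sum_{l\in\Z}(n/k+2l)^{-2p-2}\Aop_{n+2kl}(s_k(z))=0 .
\]
The eigenvalue of $\frac12\II+\KK^t$ on $e^{in\tau}$ is $-\pi s\,J'_{2|n|}(2is)H^{(1)}_{2|n|}(2is)$. By the transition asymptotics \cite[\S10.19(iii)]{DLMF} and \eqref{eq:split}, the terms $l=0$ and $l=-1$ tend to $F(z+i\xi)$ and $F(z-i\xi)$. For the other terms we use \eqref{eq:split} and $\|\Theta\KK^t\|\to0$. By dominated convergence and Vitali's theorem,
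\[
\Sigma_k(z)\to F(z+i\xi)+F(z-i\xi)+\sum_{m\ge3,\ m\text{ odd}}\kappa_mm^{-2p-2}
\]
locally uniformly in $\C_+$. The last sum tends to zero as $p\to\infty$.

For $\xi=\frac12(\omega_1-\omega_2)$, the function $F(z+i\xi)+F(z-i\xi)$ has a simple zero at $z=\frac i2(\omega_1+\omega_2)$. As $\xi$ varies, this zero moves with velocity $i(c_1-c_2)/(c_1+c_2)$. The real part of the velocity is not zero, by Lemma \ref{lem:airy}(c). So the zero lies in $\C_+$ for some real $\xi$. Hurwitz's theorem, applied first in $p$ and then in $k$, proves (a). The proof of (b) is unchanged.
\end{proof}

\section{The stable cases}\label{sec:6}

From now on $\Gamma$ is any smooth boundary in $\R^2$ or $\R^3$.

\subsection{Gevrey data}

The next result shows that neither the exponent $1/3$ nor the order $3$ in Theorem \ref{th:main} can be improved. Let $Y:=L^2(\Gamma)$ if $\eta=0$ and $Y:=H^1(\Gamma)$ if $\eta>0$.

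\begin{theorem}[Sharpness]\label{th:gevrey}
Let $\Aop$ be any of the operators \eqref{eq:A}.
\begin{itemize}
\item[\rm(a)] If the spaces $X_h$ satisfy the inverse inequality of order $1/3$, then $\|\Aop_h(s)^{-1}\|\le4$ for $\re s\ge Ch^{-1/3}$. Consequently,
\[
\|\lambda_h\|_{L^2((0,T)\times\Gamma)}\le4\exp(CTh^{-1/3})\,\|f\|_{L^2((0,T)\times\Gamma)} .
\]
\item[\rm(b)] If $1<\alpha<3$, then for arbitrary spaces $X_h$ and $0\le t\le T$,
\[
\|\lambda_h(t)\|\le C\|f\|_{\Gev^\alpha(L^2(\Gamma))},\qquad
\|\lambda(t)-\lambda_h(t)\|\le C\inf_{\psi_h\in\Gev^\alpha(X_h)}\|\lambda-\psi_h\|_{\Gev^\alpha(Y)},
\]
where $C$ depends only on $\Gamma$, $\eta$, $\alpha$ and $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{prop:upper}, Plancherel's theorem and causality.

For (b), note that $\|\Aop_h^{-1}\|\le4$ in the union of the regions $\sigma\ge C_\Gamma N_h$ and $\sigma\ge C_\Gamma|s|^{1/3}$. We can therefore move the inversion contour to the curve $\sigma=C_\Gamma|s|^{1/3}$, which does not depend on $X_h$. On this curve $\exp(\sigma T-|s|^{1/\alpha})$ is integrable, because $\alpha<3$. This proves the first bound. For the second one, we apply the same argument to
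\[
\widehat\lambda_h-\widehat\psi_h=\Aop_h^{-1}P_h\Aop(\widehat\lambda-\widehat\psi_h).
\]
The deformation of the contour is justified by \eqref{eq:W} and \eqref{eq:general}, and on the curve we have $\|\Aop(s)g\|\le C\|g\|_Y$ by \eqref{eq:cubic2}.
\end{proof}

\subsection{The combined field equation}

Consider a sound-soft obstacle and an incident wave $u^{\mathrm{inc}}$. The normal derivative $\lambda$ of the total field satisfies
\begin{equation}\label{eq:cfie}
\Cop(s)\widehat\lambda=\widehat f,\qquad \Cop(s):=\tfrac12\II+\KK^t(s)+(\eta s+b)\VV(s),
\end{equation}
where $f=(\partial_\nu+\eta\partial_t+b)u^{\mathrm{inc}}$, $\eta>0$ and $b\in\R$. The scattered field is $-u$, where $\widehat u=\SL\widehat\lambda$. The transposed equation is the one studied in \cite{EGH}. At glancing, the term $s^{-1}\WW$ of the Burton--Miller equation is negligible, as \eqref{eq:split} and \eqref{eq:packets} show. The term $s\VV$ is large there, and it controls $\KK^t$.

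\begin{proposition}[Coercivity]\label{prop:cfie}
For all $\eta>0$ and $b\in\R$ there is $\sigma_0\ge1$ such that
\[
\re(\Cop(s)\lambda,\lambda)\ge\tfrac14\|\lambda\|^2+\tfrac12\eta\,\sigma\,\En(\SL\lambda)^2
\qquad\forall\lambda\in L^2(\Gamma),\quad\sigma\ge\sigma_0 .
\]
\end{proposition}

\begin{proof}
Let $\lambda$ be smooth, $g:=\VV\lambda$ and $Z^2:=\|\lambda\|^2+\sigma\En^2$. By \eqref{eq:green}, $\re(s\VV\lambda,\lambda)=\sigma\En^2$. By \eqref{eq:general}, $\|\VV\|\to0$ as $\sigma\to\infty$. It is therefore enough to prove that, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:goal}
|\re(\KK^t\lambda,\lambda)|\le(C\eps^{1/2}+C_\eps\sigma^{-1/2})Z^2 .
\end{equation}
If $\sigma\ge\eps^2|s|$, then $|\Theta|\ge\eps^2$ by \eqref{eq:scalar}, and \eqref{eq:goal} follows from \eqref{eq:Kenergy}. We assume from now on that $\sigma\le\eps^2|s|$.

With the notation of \eqref{eq:ode} and \eqref{eq:R}, we define the following functions of $L_r$:
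\[
\mathsf T:=L_r+s^2,\qquad \mathsf D:=\eps^2R+\Theta^*\Theta,\qquad \Xi:=\eps^2R\,\mathsf D^{-1}.
\]
Since $|\Theta|\ge\II-2R$, we have $\mathsf D\ge\eps^2/4$. Moreover $0\le\Xi\le\II$ and $\Xi\mathsf T=\eps^2|s|^2\Theta\mathsf D^{-1}$. Using $|\Theta|\le\mathsf D^{1/2}$ and \eqref{eq:R}, we get
\begin{equation}\label{eq:Xi}
\|\Xi\mathsf T\|\le2\eps|s|^2,\qquad \|\Xi'\|+|s|^{-2}\|(\Xi\mathsf T)'\|\le C_\eps .
\end{equation}
At $r=0$, the identity $\II-\Xi=\mathsf D^{-1}\Theta^*\Theta$ and \eqref{eq:Kenergy} give
\[
|((\II-\Xi)\KK^t\lambda,\lambda)|\le C_\eps\sigma^{-1}Z^2 .
\]

For the remaining part we use a Rellich identity. Let
\[
\mathcal R_\pm(r):=(\Xi v_\pm',v_\pm')-\re(\Xi\mathsf Tv_\pm,v_\pm),\qquad
\mathcal Y^2:=\sum_\pm\int_0^{r_0}(\Xi v_\pm',v_\pm')\,dr .
\]
We have $\lambda=\Lambda^-g+\Lambda^+g$ and $2\KK^t\lambda=\Lambda^-g-\Lambda^+g$, so that
\[
2\re(\Xi\KK^t\lambda,\lambda)=\mathcal R_-(0)-\mathcal R_+(0).
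\]
By \eqref{eq:ode}, on each side,
\[
\mathcal R'=2\re\big(i\im(s^2)\,\Xi v,v'\big)+2\re(\Xi f,v')+(\Xi'v',v')-\re((\Xi\mathsf T)'v,v).
\]
Since $|\im s^2|\le2\sigma|s|$, integration in $r$ and \eqref{eq:Xi} yield
\begin{equation}\label{eq:rellich}
|\re(\Xi\KK^t\lambda,\lambda)|\le C\sigma\mathcal Y\En+C_\eps\En^2 .
\end{equation}
To bound $\mathcal Y$, we integrate the derivative of $(\Xi v_\pm',v_\pm)$ and add the two sides. The boundary terms add up to $(\Xi\lambda,g)$, and \eqref{eq:Xi} gives
\[
\mathcal Y^2\le\|\lambda\|\,\|g\|+C\eps\En^2+C_\eps|s|^{-1}\En^2 .
\]
By \eqref{eq:green}, $\|g\|\le C\eps\sigma^{-1/2}\En$. Hence $\sigma\mathcal Y^2\le(C\eps+C_\eps\sigma^{-1})Z^2$. Inserting this in \eqref{eq:rellich} proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}[Unconditional stability]\label{th:cfie}
Let $\eta>0$ and $b\in\R$, and let $X_h$ be any closed subspace of $L^2(\Gamma)$. The Galerkin semidiscretization of \eqref{eq:cfie} has a unique causal, Laplace transformable solution $\lambda_h$. Let $u_h$ be its single layer potential, and let $\Sigma_T:=(0,T)\times\Gamma$ and $Q_T:=(0,T)\times\R^d$. For all $T>0$,
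\begin{align*}
\|\lambda_h\|_{L^2(\Sigma_T)}+\|u_h\|_{H^1(Q_T)}&\le Ce^{\sigma_0T}\|f\|_{L^2(\Sigma_T)},\\
\|\lambda-\lambda_h\|_{L^2(\Sigma_T)}+\|u-u_h\|_{H^1(Q_T)}&\le Ce^{\sigma_0T}\|\dot\lambda-P_h\dot\lambda\|_{L^2(\Sigma_T)},
\end{align*}
whenever the right-hand sides are finite. Here $\dot\lambda$ is the derivative of $\lambda$ as a causal distribution. The constants $C$ and $\sigma_0$ depend only on $\Gamma$, $\eta$ and $b$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cfie} and the Lax--Milgram lemma, the Galerkin operator has an analytic inverse in $\re s\ge\sigma_0$, and $\|\widehat\lambda_h\|+\En(\widehat u_h)\le C\|\widehat f\|$. Plancherel's theorem on the line $\re s=\sigma_0$ and causality give the first bound.

Let $e:=\lambda-P_h\lambda$. The function $\widehat\lambda_h-P_h\widehat\lambda$ is the Galerkin solution with data $\Cop\widehat e$. By \eqref{eq:general},
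\[
\|\Cop\widehat e\|+\|\widehat e\|+\En(\SL\widehat e)\le C\|s\,\widehat e\| .
\]
The second bound now follows in the same way as the first.
\end{proof}

\section{The open ends}\label{sec:7}

The results above leave several questions unanswered.
\begin{itemize}
\item The meshes of Theorem \ref{th:main} are specially constructed. The proof gives no useful value for the ratio of element sizes or for the constant $c$. It does not decide whether elements of low degree on uniform meshes are stable.
\item In three dimensions, instability is proved only for surfaces of revolution with meshes adapted to the axis. A general surface would require a model with a second, transverse variable. The positive results have no such restriction.
\item Time is continuous throughout the paper. The growing modes have frequencies of order $1/h$, and a dissipative time discretization may damp them.
\item Theorem \ref{th:cfie} gives convergence on every bounded time interval. It does not exclude exponential growth at a fixed rate, independent of $h$.
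\item All proofs use the smoothness of $\Gamma$. Polyhedra and Maxwell's equations are not treated.
\end{itemize}

\end{document}
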